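# Valence-bond-solid order and dimer thermodynamics in the SU(2N) honeycomb Hubbard model at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled SU($2N$) Hubbard model on the honeycomb lattice has columnar valence-bond-solid (cVBS) long-range order at positive temperature. The result holds for $U=uNt$ with any sufficiently large fixed $u$, all sufficiently large $N$, and $T\le ct^2/U$. We also determine the thermodynamics on this temperature scale. As $N\to\infty$, the rescaled free energy converges to that of classical dimers with an attraction on flippable hexagons. We compute the attraction at finite $u$; at large $u$ it approaches $\frac38(19-13\sqrt2)\,t^2/U$. On heating, the order fades and the entropy reaches a plateau at $0.1615\,k_B$ per site.

## I. Introduction

Alkaline-earth atoms in optical lattices realize Hubbard models with SU($2N$) symmetry, and their large spin entropy assists cooling [1]. On the honeycomb lattice, quantum Monte Carlo simulations find cVBS ground states for SU(4) and SU(6) [2]. Zhou, Wang, Wu and Wang [3] found that the SU(6) order survives up to $T\approx0.1t$, using lattices of at most 450 sites. They also observed that the transition temperature falls at strong coupling, and they related the Pomeranchuk effect to the local-moment entropy $S^*=N^{-1}\ln\binom{2N}{N}$.

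Large-$N$ theory suggests a mechanism. Dimer coverings minimize the mean-field energy of SU($2N$) antiferromagnets [4], and formal $1/N$ expansions select among them [5]. Columnar order also appears in simulations and saddle points of a honeycomb model with explicit exchange [6].

Rigorous results concern other settings. These include dimerized spin chains [7], quantum dimer models [8] and lattice Gross–Neveu models [9]. Frank and Lieb [10] restricted the possible distortions of the honeycomb Hubbard model, without proving that order occurs. Mishra and Senthilkumar [11] recently obtained Néel order in the strongly coupled SU(2) model on $\mathbb Z^d$, at positive temperature for $d\ge4$. We know of no proof of VBS order in a two-dimensional Hubbard model with uniform hopping and purely on-site repulsion.

In this work we give such a proof for $U\propto N$, the scaling of the Mott transition in rotor theory [12]. Charge fluctuations stay finite in this regime. Their corrections to the Heisenberg model are of order $Nt$ per site, while the energy that selects the order is of order $t/N$. We therefore treat the Hubbard model directly.

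Section II defines the model and states three estimates. Section III proves long-range order. Section IV treats the entropy and the melting, and Sect. V concludes. The three estimates are proved in the appendices.

## II. Model and method

### A. The SU(2N) Hubbard model

Set $t=k_B=1$ and $U=uN$. For a site $i$, and a bond $e=(i,j)$ with $i\in A$ and $j\in B$, define
$$q_i=\sum_{\alpha=1}^{2N}c^\dagger_{i\alpha}c_{i\alpha}-N,\qquad B_e=\sum_\alpha c^\dagger_{i\alpha}c_{j\alpha},\qquad X_e=B_e+B_e^\dagger .$$
The Hamiltonian
$$H=-\sum_eX_e+\frac U2\sum_iq_i^2 \tag{1}$$
acts on the Fock space of the $L\times L$ torus, which has $V=2L^2$ sites. Write $F(H)=-T\ln\operatorname{Tr}\exp(-H/T)$ and $f_N(T)=\lim F(H)/V$. The symbol $\langle\cdot\rangle$ denotes any limit of the Gibbs states as $L\to\infty$ at fixed $N$ and $T$.

We fix $u\ge u_0$, where $u_0$ is a large absolute constant, and assume $T\le\tau/N$ with $\tau$ fixed. Constants $c,C$ may depend on $u$ and $\tau$, but not on $N$, $T$ or $V$. Errors $o(V)$ may depend on $N$ and $T$.

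A *local* operator has support of bounded diameter. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$, measured in norm, and per site for extensive sums. The signs $\approx$ and $\lesssim$ allow negligible errors.

### B. The order parameter

The three columnar dimer coverings partition the bonds into three colors. With $d_e=X_e/2N$, let
$$D_R=R^{-2}\sum_e\exp\!\big(\tfrac{2\pi i}{3}\,\mathrm{color}(e)\big)\,d_e ,$$
where the sum runs over the $3R^2$ bonds of an $R\times R$ rhombus. Up to labeling conventions, this is the order parameter of Ref. [3]. Its third moment is positive for columnar order and negative for plaquette order.

### C. The two-site problem

The operators $B_e$, $B_e^\dagger$ and $m_e=(q_i-q_j)/2$ form a pseudospin of length $S_e\le N$. Put
$$Q_e=q_i+q_j,\qquad n_e=N-S_e,\qquad \nu_e=\max(n_e,|m_e|).$$
Hopping on $e$ conserves $S_e$ and $Q_e$. Hopping on an adjacent bond changes $Q_e$ by $\pm1$, and changes each of $S_e,m_e,\nu_e$ by $\pm\frac12$.

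The two-site Hamiltonian $H_e=U(m_e^2+Q_e^2/4)-X_e$ is tridiagonal in $m$. For $n\le N/10$, its off-diagonal entries are $-(S+\frac12)+O((1+m^2)/N)$. Let $\mathcal E(s)$ be the lowest eigenvalue of the pendulum $-u\partial_\varphi^2-2s\cos\varphi$. For $Q=0$, ordinary perturbation theory gives a unique ground state $\psi_S$ in each multiplet, with
$$|\psi_S(m)|\le(C/u)^{|m|},\qquad E(S)=N\mathcal E\!\Big(\frac{S+1/2}{N}\Big)+O(1/N). \tag{2}$$
Here $C$ is absolute. Moreover $\mathcal E(s)=-2s^2/u+O(u^{-3})$, and this expansion can be differentiated in $s$.

Let $p_e$ project onto these ground states with $n_e\le N/10$. We call them *low* states. Since $E(S)$ decreases with $S$, we have $H_e-E(N)\ge cN$ on all other states.

Let $\phi$ be the pendulum ground state at $s=1$, and put $\phi_\pm=\exp(\pm i\varphi/2)\phi$. Let $(E_k,|k\rangle)$ be the eigenpairs of $-u\partial_\varphi^2-2\cos\varphi-\mathcal E(1)+u/4$ on antiperiodic functions. They describe a dimer of charge $\pm1$. With $\mu_k=\langle\phi_-|k\rangle\langle k|\phi_+\rangle$, define
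$$\omega=2d=2\langle\phi|\cos\varphi|\phi\rangle,\qquad
\gamma=\sum_{k,l}\frac{|\langle k|\phi_+\rangle\langle l|\phi_+\rangle|^2}{E_k+E_l},\qquad
w=\sum_k\mu_k\Big(\sum_l\frac{\mu_l}{E_k+E_l}\Big)^2 .$$
Finally, put $r=\exp(-2\theta)=\sqrt{1-2\gamma/\omega}$ and
$$K(u)=\frac{3(\gamma\sinh2\theta+w/r)^2}{r^2\omega}-\frac{12\gamma^2\sinh^2\theta}{r(1+2r)\omega}
+3\gamma\sinh^2\theta\cosh2\theta+\frac{3w}{2}\Big(\frac3{r^2}-1\Big). \tag{3}$$
At large $u$ we have $\omega=4/u+O(u^{-2})$, $\gamma=1/u+O(u^{-2})$ and $w=O(u^{-2})$. Hence
$$uK(u)=\tfrac38(19-13\sqrt2)+O(1/u)=0.2307\ldots+O(1/u). \tag{4}$$
We take $u_0$ large enough that $1/5\le uK\le1/4$.

### D. Three estimates

The first estimate says that states of low energy are made of dimers.

**Proposition 1.** For distinct adjacent bonds $e,f$,
$$X_f^2\le CN(1+\nu_e),\qquad \|\mathbf 1(\nu_e\le N/5)\,\mathbf 1(\nu_f\le N/5)\|\le C\exp(-cN). \tag{5}$$
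Let $G_i=N(1-\sum_{e\ni i}p_e)+\sum_{e\ni i}n_ep_e$, so that $G_i\gtrsim0$. Then
$$H\ge\tfrac12VE(N)+c\sum_iG_i-CV. \tag{6}$$

The second estimate resolves the energy to order $1/N$. Cut the torus open, and let $\mathcal D$ be a set of disjoint bonds, called dimers. Let $H_{\mathcal D}$ be the restriction of (1) to the covered sites, and let $|0\rangle$ be the product of the two-site ground states. Let $\Theta(\mathcal D)$ count the *flippable* hexagons, meaning those with three dimers. Let $\partial\mathcal D$ count the dimers with fewer than four neighboring dimers.

**Proposition 2.** There are numbers $e_N$ and unitaries $\mathcal U_{\mathcal D}$ with the following properties.

(a) In the state $\mathcal U_{\mathcal D}|0\rangle$, all moments of $\nu_x$, $x\in\mathcal D$, are bounded uniformly in $N$. The energy of this state is
$$E_{\mathcal D}=2e_N|\mathcal D|-\frac KN\Theta(\mathcal D)+O(N^{-4/3}|\mathcal D|)+O(\partial\mathcal D). \tag{7}$$

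(b) Let $\rho$ be supported on $\nu_x\le2\lceil\ln^2N\rceil$ for all $x\in\mathcal D$. Let $y_x$ be the probability that dimer $x$ is excited in $\mathcal U_{\mathcal D}^\dagger\rho\,\mathcal U_{\mathcal D}$. In that state $\nu_x>\sqrt N$ has negligible probability, and
$$\operatorname{Tr}\rho H_{\mathcal D}\ge E_{\mathcal D}+c\sum_xy_x-CN^{-4/3}|\mathcal D|. \tag{8}$$

The third estimate converts free-energy bounds into probability bounds. The perpendicular bisectors of the bonds form a triangular grid of mirror lines, and reflections in them preserve colors. A *tiling* is a subgrid of larger equilateral triangles of bounded size, called blocks.

A *block operator* $\mathsf a$ is a real self-adjoint function of $S_e,m_e^2,Q_e^2,H_e$, for bonds at distance at least three from the block boundary. Reflections produce a copy $\mathsf a_\Delta$ in each block $\Delta$, and we write $\mathsf a_\Gamma=\sum_{\Delta\in\Gamma}\mathsf a_\Delta$. Blocks meeting the seams of the torus are omitted.

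**Proposition 3.** Let $H'=H-\sum\mathsf g_\Delta$, where $\mathsf g$ is a block operator of the tiling or of a refinement. Let $\mathsf a$ and $0\le\mathsf b\le1$ be block operators, and let $\lambda,\delta,\eta>0$. Assume:

1. $\operatorname{Re}\,[\exp(s\mathsf b_\Gamma)H'\exp(-s\mathsf b_\Gamma)]\ge H'-\mathsf a_\Gamma$ for all $\Gamma$ and $0\le s\le\lambda$.
2. $F(H'-\mathsf a_\Gamma-\delta\mathsf b_\Gamma)\ge F(H')-\eta|\Gamma|-o(V)$ when $\Gamma$ is the set of all blocks.

Call a set of blocks *bad* if $\mathsf b_\Delta\ge\frac12$ on all of them. Take any family of at least $cV$ disjoint sets of $j$ blocks each. Their mean probability of being bad, in the Gibbs state of $H'$, is at most $3\kappa^j+o(1)$ as $V\to\infty$, where
$$\kappa=\exp[-\lambda+2\lambda(\eta+4\lambda T)/\delta]. \tag{9}$$

## III. The finite-temperature VBS order

**Theorem 1.** For every $\epsilon>0$ there is $c_\epsilon>0$, independent of $u$ and $N$, with the following property. Let $u\ge u_0$, $N\ge N_0(u,\epsilon)$ and $0<T\le c_\epsilon t^2/U$. Then any $k\in\{1,2,3\}$ disjoint bonds, at any distances, satisfy
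$$\Big|\,d^{-k}\langle d_{e_1}\cdots d_{e_k}\rangle-\tfrac13\mathbf 1(\text{all have the same color})\Big|\le\epsilon. \tag{10}$$

In particular,
$$\liminf_{R\to\infty}\langle D_R^\dagger D_R\rangle\ge(1-9\epsilon)d^2,\qquad \liminf_{R\to\infty}\operatorname{Re}\langle D_R^3\rangle\ge(1-27\epsilon)d^3 .$$
Thus translation symmetry is spontaneously broken, and the order is columnar.

The proof uses the cutoff $\chi_e=\min\{1,(2-\nu_e/\ell)_+\}$ at two scales, $\ell_0=\lceil\ln^2N\rceil$ and $\ell_1=\lfloor N/20\rfloor$. It also uses a perturbed Hamiltonian $H'=H-\sum\mathsf g_\Delta$. Here $\mathsf g$ is a function of $\nu_e,\nu_f$ for two disjoint bonds, with $\|\mathsf g\|\le C/N$. In each argument it is constant on $[0,N/30]$ and on $[N/6,\infty)$. The case $\mathsf g=0$ is included.

### A. Defects are rare

**Lemma 1.** Let $\mathsf b_i=(1-\sum_{e\ni i}\chi_e)_+$ with $\ell=\ell_0$. In the Gibbs state of $H'$, the site average of $\mathrm{Prob}(\mathsf b_i\ge\frac12)$ is negligible after $V\to\infty$.

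*Proof.* Use blocks four times larger than those of $\mathsf g$. Finitely many such tilings, with finitely many choices of $i$ in a block, cover all sites.

We first check hypothesis 1 of Proposition 3 for $\lambda\le\ell$. The interaction commutes with $\mathsf b_i$. By (5), up to exponentially small errors, so does $\mathsf g$, and the three bonds at $i$ contribute separately. It remains to bound
$$\operatorname{Re}\,[\exp(-s\chi_e)X_f\exp(s\chi_e)]-X_f .$$

If $f$ is adjacent to $e$, this equals $[\cosh(s/2\ell)-1]\,IX_fI$ with $I=\mathbf 1(\ell\le\nu_e\le2\ell)$. The operator $IX_fI$ changes $Q_e$ and has norm at most $C\sqrt{N\ell}$. Therefore
$$\pm IX_fI\le C\ell I+CN\,I\,\mathbf 1(Q_e\ne0)\lesssim CG_i .$$
The last step uses (5), and the fact that low states have negligible weight on $|m|\ge\ell-2$.

If $f=e$, the expression has norm at most $CN(s/\ell)^2$. It is supported on $|m_e|\ge\ell-2$, $\nu_e\le2\ell+1$, and the projector on that subspace is $\lesssim G_i/N$.

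So hypothesis 1 holds with $\mathsf a\approx C(\lambda/\ell)^2G_i$. The same facts give $\mathsf b_i\lesssim CG_i/\ell$.

Take $\lambda=\delta=c'\ell$ with $c'$ small. Then (6) gives $H'-\mathsf a_\Gamma-\delta\mathsf b_\Gamma\ge\frac12VE(N)-CV$. The entropy is at most $VN\ln4$, and a product of dimers gives $F(H')\le\frac12VE(N)+CV$. Hypothesis 2 therefore holds with $\eta=C$. This yields $\kappa\le C\exp(-c\ell_0)$, which is negligible. ∎

### B. Reduction to classical dimers

Let $\mathsf g(\mathcal D)$ be the value of $\sum\mathsf g_\Delta$ when $\nu_e=0$ on $\mathcal D$ and $\nu_e=N$ elsewhere. For a translation-invariant measure $\mu$ on dimer coverings, let $s(\mu)$ be its entropy per site and $\varrho(\mu)$ its number of flippable hexagons per site.

**Lemma 2.** There is a random $\mathcal D$, with negligible density of uncovered sites and with Shannon entropy $\mathcal S$, such that
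$$F(H')\ge e_NV-\mathbb E\Big[\frac KN\Theta(\mathcal D)+\mathsf g(\mathcal D)\Big]-T\mathcal S-o(1/N)V-o(V). \tag{11}$$
Conversely, for every $\mu$,
$$f_N(T)\le e_N-\frac KN\varrho(\mu)-Ts(\mu)+o(1/N). \tag{12}$$
The errors $o(1/N)$ are uniform in $T\le\tau/N$.

*Proof.* In the Gibbs state $\rho$ of $H'$, measure $J_e=\mathbf 1(\nu_e\le2\ell_0)$, one color after another. Accept $e$ into $\mathcal D$ if $J_e=1$. Skip bonds that cross a seam or touch an accepted bond. The conditional state $\rho_{\mathcal D}$ then satisfies the hypothesis of Proposition 2(b).

Each local expectation depends on boundedly many of these measurements. By (5), the $J_e$ commute and adjacent ones are orthogonal, up to negligible errors. Lemma 1 then shows that uncovered sites have negligible density.

A hopping term fails to commute with $J_e$ only where $|\nu_e-2\ell_0|\le1$. Lemma 1 bounds the probability of this event too, so the measurement changes the energy negligibly. By (5), we may also replace $\sum\mathsf g_\Delta$ by $\mathsf g(\mathcal D)$.

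Measurement does not decrease entropy, so $S(\rho)\le\mathcal S+\mathbb E\,S(\rho_{\mathcal D})$. Discarding an uncovered site costs at most $CN$ in the energy and entropy bounds.

Now rotate by $\mathcal U_{\mathcal D}$ and use subadditivity. A dimer has at most $\exp(C\sqrt N\ln N)$ states with $\nu\le\sqrt N$. Its entropy is therefore $\lesssim h_2(y_x)+Cy_x\sqrt N\ln N$, where $h_2$ is the binary entropy. For large $N$,
$$cy-T\big[h_2(y)+Cy\sqrt N\ln N\big]\ge\tfrac c2y-Th_2(y)\ge-T\exp(-c/2T).$$
Equations (7) and (8) now give (11).

For (12), restrict $\mu$ to the cut torus and mix the states $\mathcal U_{\mathcal D}|0\rangle$ with these weights. Put any neutral state on the $O(L)$ uncovered sites. The energy is given by (7). By Proposition 2(a), the measurement above recovers the occupation of each bond with error probability $o(1)$. The Holevo and Fano inequalities then bound the entropy of the mixture below by $[s(\mu)-o(1)]V-o(V)$. ∎

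### C. Proof of Theorem 1

Join two bonds if they have the same color and lie on a common hexagon. Each color class becomes a kagome lattice. Take $\ell=\ell_1$ and $\sigma_e=\mathbf 1(\chi_e\ge\frac12)$. Within one color, the $\sigma_e$ are commuting Ising variables.

**Cost of a disagreement.** For a joined pair $e,f$ whose hexagon lies deep inside a block, put
$$\mathsf b=\chi_e+\chi_f-2\chi_e\chi_f .$$
Then $\sigma_e\ne\sigma_f$ implies $\mathsf b\ge\frac12$. A hopping term splits into boundedly many pieces with definite shifts of $S_e,m_e,S_f,m_f$. Each piece changes $\mathsf b$ by $O(1/N)$. For fixed $\lambda$, hypothesis 1 therefore holds for $H$ with
$$\mathsf a=\frac{C\lambda^2}N\sum_{e'\in\{e,f\}}\mathbf 1(\ell-1\le\nu_{e'}\le2\ell+1).$$

Apply Lemma 2 with $\mathsf g=\mathsf a+\delta\mathsf b$ and $\delta=K/3N$. On a dimer configuration $\mathsf a=0$, and $\mathsf b$ vanishes unless the hexagon carries one or two dimers. Every dimer lies on two hexagons, so
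$$3\Theta(\mathcal D)+\#\{\text{hexagons with one or two dimers}\}\le V. \tag{13}$$
The bracket in (11) is thus at most $KV/3N$. Columnar coverings have $\varrho=\frac13$, and $\mathcal S\le\frac32V\ln2$. Comparing (11) with (12) gives hypothesis 2 for $H$, with $\eta=C_0T+o(1/N)$ and $C_0$ absolute.

Since $T/\delta\le15c_\epsilon$, Eq. (9) gives $\kappa\le\exp(1-\lambda)$ once $c_\epsilon$ is small in terms of $\lambda$ and $N$ is large.

**Contours.** Modulo the translations of the tiling, there are boundedly many types of joined pair. Each type lies deep inside the blocks of some shifted tiling. Among any $n$ pairs, at least $n/C_1$ have the same type, with $C_1$ absolute. Apply Proposition 3 to disjoint translates of these pairs. By translation invariance, all $n$ pairs disagree with probability at most $3\kappa^{n/C_1}$ in the limit state.

The dual of the kagome lattice has degree at most six. For small $\kappa$, infinite domain walls therefore have probability zero. If $\sigma_e\ne\sigma_f$, a closed wall surrounds $e$ or $f$. For any two bonds of one color, we conclude that
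$$\langle(\sigma_e-\sigma_f)^2\rangle\le C\sum_{n\ge4}n\,5^n\kappa^{n/C_1}, \tag{14}$$
with $C$ absolute. This is as small as we wish when $\lambda$ is large.

**Return to the bond operators.** Equation (6) and the bound $VN\ln4$ on the entropy give $\langle G_i\rangle\le C$. Use the seminorm $\|A\|_*=\langle A^\dagger A\rangle^{1/2}$. By (2), (5) and rotation symmetry,
$$\langle p_e\rangle=\tfrac13+o(1),\qquad \|p_e-\sigma_e\|_*+\|p_e-J_e\|_*+\|d_e(1-p_e)\|_*=o(1).$$
Also $p_ed_ep_e=[d+O((1+n_e)/N)]p_e$. Operators on disjoint bonds commute, so uniformly in the positions,
$$\langle d_{e_1}\cdots d_{e_k}\rangle=d^k\langle\sigma_{e_1}\cdots\sigma_{e_k}\rangle+o(1). \tag{15}$$
If all colors agree, (14) gives (10). If $e_1$ and $e_2$ have different colors, use (14) to replace $e_1$ by a bond of its own color adjacent to $e_2$. The product is then negligible by (5). ∎

## IV. Entropy, melting and the Pomeranchuk effect

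### A. The free energy

Define the pressure of classical interacting dimers by
$$\mathcal P(x)=\max_\mu\,[s(\mu)+x\varrho(\mu)].$$
The square-lattice analogue of this model was studied in Ref. [13].

**Theorem 2.** For every $u\ge u_0$ and $\tau>0$,
$$\lim_{N\to\infty}N\,[f_N(\tau/N)-f_N(0)]=\frac{K(u)}3-\tau\,\mathcal P\!\Big(\frac{K(u)}\tau\Big). \tag{16}$$

*Proof.* Equation (12) gives $\limsup N[f_N(\tau/N)-e_N]\le-\tau\mathcal P(K/\tau)$.

For the converse, take $\mathsf g=0$ in (11). Average the law of $\mathcal D$ over translations, which does not decrease $\mathcal S$. Let $V\to\infty$ and then $N\to\infty$ along subsequences. The limit $\mu$ is supported on dimer coverings. Upper semicontinuity of the entropy gives
$$\liminf N[f_N(\tau/N)-e_N]\ge-K\varrho(\mu)-\tau s(\mu).$$
The two bounds therefore agree, and every such $\mu$ is a maximizer. Letting $T\to0$ in (11)–(13) gives $f_N(0)=e_N-K/3N+o(1/N)$. ∎

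### B. Melting

At $x=0$ the maximizer $\mu_0$ is unique. It occupies each bond with probability $\frac13$, its connected bond correlations decay to zero, and its entropy per site is $s_{\rm d}=0.16153\ldots$ [14].

**Corollary 1.** At $T=\tau/N$,
$$\lim_{\tau\to\infty}\ \limsup_{N\to\infty}\ \limsup_{R\to\infty}\ \langle D_R^\dagger D_R\rangle=0 .$$

*Proof.* By convexity and translation invariance, the innermost limit is at most the value at any fixed $R$. By (15), the limit points of that value as $N\to\infty$ equal $d^2$ times the corresponding dimer correlation in a maximizer, up to $O(R^{-2})$. As $\tau\to\infty$, the maximizers converge to $\mu_0$. In $\mu_0$ this correlation vanishes as $R\to\infty$. ∎

The temperature scale $t^2/U$ in Theorem 1 is therefore sharp.

### C. The entropy–temperature relation

Let $s_N(T)$ be the entropy per site. The entropy per particle is $s_N/N$.

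**Corollary 2.** Put $x=K(u)/\tau$.

(a) If $\mathcal P$ is differentiable at $x$, then $s_N(\tau/N)\to\mathcal P(x)-x\mathcal P'(x)$.

(b) For every $\tau$, all limit points of $s_N(\tau/N)$ lie in $[s_{\rm d}-x/3,\ s_{\rm d}]$.

(c) There is $s_\epsilon>0$, independent of $u$ and $N$, such that (10) holds for large $N$ whenever the entropy per particle is below $s_\epsilon/N$.

*Proof.* The functions in (16) are concave in $\tau$. Limit points of their derivatives therefore lie between the one-sided derivatives of the limit. This gives (a). It also gives (b), because $\mathcal P$ is convex with slopes in $[0,\frac13]$.

For (c), the limiting entropy is at least $\mathcal P(x)-x/3$, which is nonincreasing in $x$. This quantity is positive. To see this, start from a columnar covering and flip well-separated hexagons independently with small probability $p$. The entropy gain, of order $p|\ln p|$, exceeds the $O(p)$ loss. At $T=c_\epsilon/U$ we have $x\le1/(4c_\epsilon)$, and $s_N$ increases with $T$. ∎

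Part (b) describes a plateau at $0.1615/N$ per particle, far below the local-moment value $S^*\to\ln4$. It is the entropy of the positions of the singlets.

The limiting entropy and the set of dimer equilibrium states depend on $u$ and $T$ only through $x$. Consequently the curves $T\propto K(u)/N$ are limiting isentropes, and $T\propto t^2/U$ along them at large $u$. Increasing $U$ adiabatically thus cools the system without changing the dimensionless dimer coupling.

## V. Conclusions

We have proved positive-temperature cVBS order in the honeycomb Hubbard model at large $N$, and identified its thermodynamics with that of a classical dimer model with the explicit coupling (3). At large $N$, this establishes the ordered phase reported in Ref. [3] and explains why its temperature range shrinks at strong coupling.

The thresholds $u_0$ and $N_0$ are not computed, so the proof makes no claim about SU(4) or SU(6). It also leaves open the order of the thermal transition and the transition to the semimetal.

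## Appendix A: Proof of Proposition 1

In this appendix, constants that multiply powers of $u$ are absolute.

### 1. Semiclassical inequalities

On a bounded cluster, put $W_{ij}=N^{-1}\sum_\alpha(c_{i\alpha}^\dagger c_{j\alpha}-\frac12\delta_{ij})$. A self-adjoint polynomial in the $W_{ij}$ is $\ge-C/N$ whenever its commutative version is nonnegative on Hermitian contractions.

Indeed, up to $O(1/N)$, its expectation involves only a fixed number of distinct flavors in a flavor-symmetrized state. By the finite de Finetti theorem [15], this marginal is within $O(1/N)$ in trace norm of a mixture of identical products. In each product state, the mean of $W$ is a Hermitian contraction.

Define
$$k_e=\frac{\{B_e,B_e^\dagger\}}{2N^2}=\frac{S_e(S_e+1)-m_e^2}{N^2},\qquad x_i=1-\sum_{e\ni i}k_e,\qquad\Phi_i=x_i+\sum_{e\ni i}k_e(1-k_e).$$
For a contraction $W$, put $Z=1-W^2\ge0$. Then $x_j=Z_{jj}+\sum_{l\not\sim j}|W_{jl}|^2\ge0$. For a path $j,i,k$,
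$$W_{ji}W_{ik}=-Z_{jk}-\sum_{l\ne i}W_{jl}W_{lk}.$$
Since $i$ is the only common neighbor of $j$ and $k$, this gives $|W_{ji}W_{ik}|^2\le C(x_j+x_k)$. Also $1-k_e=x_i+\sum_{f\ni i,f\ne e}k_f$. Hence, as operators,
$$x_i\ge-C/N,\qquad\sum_ix_i\ge c\sum_i\Phi_i-CV/N. \tag{A1}$$

The first bound in (5) follows from $X_f^2\le4N^2k_f$, $k_f\le1-k_e+C/N$ and $k_e\ge1-2\nu_e/N$.

For the second, apply $k_f$ a total of $j=\lfloor N/100\rfloor$ times to a vector with $\nu_e\le N/5$. The vector stays in the subspace $\nu_e\le0.21N$, where the compression of $k_f$ is at most $0.43$. On $\nu_f\le N/5$ we have $k_f\ge0.6$. The overlap is therefore at most $(0.43/0.6)^j$.

### 2. Dressing the dimers

Let $P_e=\mathbf 1(q_i=q_j=0,\ n_e\le N/10)$. In each corresponding multiplet, let $R_e$ be the plane rotation taking $|m=0\rangle$ to $\psi_S$. Put $R_e=1$ elsewhere. By (2), $\|(1+m_e^2)(R_e-1)\|\le C/u$.

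Let $R$ be the product of all $R_e$, ordered by color. By (2) and (5), the operators $R_e-1$ on adjacent bonds annihilate each other up to negligible errors, even with a term of $H$ between them. Thus
$$R^\dagger HR\approx\frac U2\sum_iq_i^2+\sum_e(A_e+A_e'),$$
where
$$A_e=R_e^\dagger H_eR_e-\tfrac U2(q_i^2+q_j^2),\qquad A_e'=X_e-R_{\partial e}^\dagger X_eR_{\partial e}.$$
Here $R_{\partial e}$ is the product over the four bonds adjacent to $e$. Both $A_e$ and $A_e'$ have norm at most $CN$, with $C$ absolute.

### 3. Removing the charges

Let $\pi_i=\mathbf 1(q_i\ne0)$. Let $\mathcal N_e$ project on neutrality of all sites within distance three of $e$. The blocks of $A_e$ and $A_e'$ within $1-\mathcal N_e$ are at least $-CN(1-\mathcal N_e)$. Moreover,
$$A_e\mathcal N_e=[E(S_e)P_e-X_e(1-P_e)]\mathcal N_e .$$

The second term maps into states where both ends of $e$ are charged and their other neighbors are neutral. The projectors $\mathcal C_e$ on such states satisfy $\sum\mathcal C_e\le\frac12\sum\pi_i$. By Cauchy–Schwarz, this term plus its adjoint is at least
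$$-U'\mathcal C_e-\frac{2N^2}{U'}k_e(1-P_e)\mathcal N_e,\qquad U'=U-C_2N,$$
where $C_2$ is a large absolute constant.

The operator $A_e'$ changes the total charge of $i$ and its two other neighbors, so $\mathcal N_eA_e'\mathcal N_e=0$. Write $-A_e'=(R_{\partial e}-1)^\dagger X_e+R_{\partial e}^\dagger X_e(R_{\partial e}-1)$. Then (5) gives
$$\mathcal N_eA_e'^{\,2}\mathcal N_e\lesssim\frac{CN}{u^2}\sum_{f\sim e}(1+n_f)\mathbf 1(n_f\le N/5)\,\mathcal N_e .$$
The off-diagonal part of $A'_e$ is at least $-N(1-\mathcal N_e)-N^{-1}\mathcal N_eA_e'^{\,2}\mathcal N_e$.

On neutral states, $k_e=(1-n_e/N)^2+O(1/N)$. For $e\ni i$, each of
$$k_e(1-P_e),\qquad\frac{n_e}N\mathbf 1(n_e\le N/5),\qquad\pm\Big(1-\sum_{f\ni i}P_f\Big)$$
is therefore at most $C\Phi_i+C/N$. By (2),
$$E(S_e)=-\frac{2N}uk_e+\Big[E(N)+\frac{2N}u\Big]+O(n_eu^{-3})+O(1),$$
and the bracket is $O(Nu^{-3})+O(1)$.

Removing the factors $\mathcal N_e$ costs at most $CN\sum\pi_i$. For $C_2$ large enough, the sum of all these bounds is
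$$R^\dagger HR\ge\tfrac12VE(N)+\frac Nu\sum_ix_i-\frac{CN}{u^2}\sum_i\Phi_i+N\sum_i\pi_i-O(V).$$
For large $u$, (A1) absorbs the negative term. Finally, $R^\dagger p_eR\approx P_e$, so $R^\dagger G_iR\le CN(\Phi_i+\sum_{j\text{ near }i}\pi_j)+C$. This proves (6). ∎

## Appendix B: Proof of Proposition 3

### 1. A chessboard estimate

We first extend hypothesis 2 to every $\Gamma$, uniformly. Periodic boundary conditions allow reflection positivity in only one direction at a time, so we alternate directions as in Ref. [10].

For periodic $\Gamma$ in the plane, let $\hat f(\Gamma)$ be the free energy per block plus $\eta$ times the density of $\Gamma$. It does not depend on boundary conditions.

Choose one family of tiling lines. Take a cylinder with an even number of strips and antiperiodic boundary conditions, and cut it along two opposite lines. In one half, apply $c_i\to\pm c_i^\dagger$, with the sign given by the sublattice. This preserves the hopping, the interaction and all block operators in that half.

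After a Jordan–Wigner transformation, the Hamiltonian takes the form $H_1\otimes1+1\otimes H_2-\sum C_k\otimes C_k$ with real matrices, as in Ref. [16]. The Dyson–Lieb–Simon lemma [17] gives $Z(H_1,H_2)^2\le Z(H_1,H_1)Z(H_2,H_2)$. By the resulting one-dimensional chessboard inequality [18], $\hat f(\Gamma)$ is at least the average of $\hat f$ over the sets obtained by repeatedly reflecting one strip.

Let $(\rho_1,\rho_2,\rho_3)$ be the densities of the boundary of $\Gamma$ along the three families of lines. On average, reflecting in the first family maps them to $\big(0,\frac{\rho_2+\rho_3}2,\frac{\rho_2+\rho_3}2\big)$. Alternating two families therefore drives the mean boundary density to zero.

For sets of vanishing boundary density, cutting into large boxes bounds $\hat f$ below by $\min\{\hat f(\emptyset),\hat f(\text{all})\}-o(1)$. By hypothesis 2, this minimum is $\hat f(\emptyset)$. Hence $\hat f(\Gamma)\ge\hat f(\emptyset)$. Any $\Gamma$ on the torus can be extended periodically at a cost $O(L)$, which proves the extension.

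### 2. Exponential tilting

Tilting of eigenstates is related to the exponential localization of Ref. [18], and is also used in Ref. [11].

Let $\psi_k$ be the eigenvectors of $H'$, with energies $E_k'$ and Gibbs weights $\pi_k$. Let $\phi_k$ be the normalization of $\exp(s\mathsf b_\Gamma)\psi_k$. The normalized tilted state is
$$\rho_s\propto\exp(s\mathsf b_\Gamma)\,\rho\,\exp(s\mathsf b_\Gamma),\qquad\rho_s=\sum_k\pi_k'|\phi_k\rangle\langle\phi_k| .$$
Hypothesis 1 gives $\langle\phi_k|H'-\mathsf a_\Gamma|\phi_k\rangle\le E_k'$.

Put $y=\exp(2s|\Gamma|)$. Then $\pi_k'\le y\pi_k$. The Gram matrix $\mathcal G$ of the $\phi_k$ has unit diagonal and satisfies $\mathcal G\le y$. The state $\rho_s$ has the spectrum of $\pi'^{1/2}\mathcal G\pi'^{1/2}\le y\pi'$. Operator monotonicity of the logarithm gives $S(\rho_s)\ge-\sum\pi_k'\ln\pi_k'-\ln y$. Therefore
$$\operatorname{Tr}\rho_s(H'-\mathsf a_\Gamma)-TS(\rho_s)\le F(H')+2T\ln y .$$
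Step 1 and the variational principle now give $\delta\operatorname{Tr}\rho_s\mathsf b_\Gamma\le(\eta+4\lambda T)|\Gamma|+o(V)$.

The $s$-derivative of $\ln\operatorname{Tr}\rho\exp(2s\mathsf b_\Gamma)$ is $2\operatorname{Tr}\rho_s\mathsf b_\Gamma$. Integrating up to $\lambda$ and using Markov's inequality,
$$\mathrm{Prob}(\Gamma\text{ is bad})\le\kappa^{|\Gamma|}\exp(o(V)).$$

### 3. Removing the volume error

We use the counting argument of Ref. [19]. Among $n\ge cV$ disjoint sets, at least $qn$ are bad with probability at most $(\mathrm e\kappa^j/q)^{qn}\exp(o(V))$. This tends to zero for $q=3\kappa^j$. The expected fraction of bad sets is thus at most $3\kappa^j+o(1)$. ∎

## Appendix C: The expansion around a dimer configuration

Put $M=2N$. Write $x\to y$ if a bond joins the $A$ site of dimer $x$ to the $B$ site of dimer $y$. Two dimers share at most one bond. The triangles of this directed graph are exactly the flippable hexagons, and they are cyclically oriented.

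### 1. Error bookkeeping

For a local operator $A$, let $\Lambda=1+\sum\nu_x$, summed over its support. Write $A=\mathcal O(N^{-s})$ if for every $p$ there is $p'$ with $\|\Lambda^pA\Lambda^{-p'}\|\le C_pN^{-s}$, and likewise for $A^\dagger$. Orders multiply under products.

Cutting $A$ off at $\Lambda\le N^\epsilon$ changes it by $\mathcal O(N^{-k})$ for every $k$, and leaves a norm of at most $CN^{-s+C\epsilon}$. This has two consequences.

* In a state whose moments of $\Lambda$ are bounded by powers of $\ln N$, every projector $P=\mathcal O(1)$ satisfies
$$|\langle PAP\rangle|\lesssim N^{-s+1/6}\langle P\rangle. \tag{C1}$$
* Consider the exponential of a sum of cut-off local generators of order $\mathcal O(N^{-1/2})$. Conjugation by it has a Taylor expansion in local commutators. At high enough order, the remainder is smaller in norm than any prescribed power of $1/N$ per term, uniformly in $V$. Applying this to $\Lambda^p$ shows that moment bounds are preserved.

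### 2. Particles and holes

On one dimer, put $h_\alpha^\dagger=c_{A\alpha}$ and $a_\alpha=-c_{B\alpha}$. Let $\Pi$ project on the highest-weight space $\mathcal K=\ker B$. On $\mathcal K$, $n$ is half the total number of $a$ particles and $h$ holes, and $Q$ is their difference.

Let $|m,\zeta\rangle$ be the normalized descendant of a vector $\zeta\in\mathcal K$ of spin $S$. The Wigner–Eckart theorem gives
$$c_A|m,\zeta\rangle=\sqrt{\tfrac{S+m}{2S}}\,|m-\tfrac12,\Pi h^\dagger\zeta\rangle+\sqrt{\tfrac{S-m+1}{2S+1}}\,|m-\tfrac12,a\zeta\rangle,$$
$$c_B|m,\zeta\rangle=\sqrt{\tfrac{S-m}{2S}}\,|m+\tfrac12,\Pi h^\dagger\zeta\rangle-\sqrt{\tfrac{S+m+1}{2S+1}}\,|m+\tfrac12,a\zeta\rangle .$$
Each coefficient is $2^{-1/2}+\mathcal O(1/N)$. Up to these corrections, $B$ on the bond $x\to y$ equals $\exp[i(\varphi_x+\varphi_y)/2]\,\mathcal B_{xy}$, where
$$2\mathcal B_{xy}=\sqrt M\,\xi_{xy}^\dagger-Y_{xy},\qquad\xi_{xy}^\dagger=z_{xy}^\dagger-z_{yx},$$
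$$z_{xy}^\dagger=M^{-1/2}\sum_\alpha a_{x\alpha}^\dagger h_{y\alpha}^\dagger,\qquad Y_{xy}=\sum_\alpha(a_{x\alpha}^\dagger a_{y\alpha}+h_{y\alpha}^\dagger h_{x\alpha}).$$
These operators are compressed to $\bigotimes\mathcal K_x$. Both $z$ and $Y$ are $\mathcal O(1)$.

Before compression, the $z$'s commute with each other, and
$$[z_{xy},z_{x'y'}^\dagger]=\delta_{xx'}\delta_{yy'}+\mathcal O(1/N). \tag{C2}$$
We have $\mathcal K_x=\ker z_{xx}$. By pseudospin algebra, $z_{xx}^\dagger z_{xx}\ge\frac12$ on the orthogonal complement, as long as there are at most $N$ particles and holes. Hence $(1-\Pi)z_{xy}^\dagger\Pi=\mathcal O(1/N)$ for $x\ne y$, and (C2) survives compression for these modes.

### 3. Eliminating charge excitations

Write $H_x-E(N)=\varepsilon(n_x)p_x+H_x^0$. Here $\varepsilon(n)=\omega n+\mathcal O(1/N)$, while $H_x^0p_x=0$ and $H_x^0\ge cN(1-p_x)$.

For a bounded set $Z$ of dimers, let $p_Z=\prod_Zp_x$ and $\mathcal R_Z=(\sum_ZH_x^0)^{-1}(1-p_Z)$. Then $\mathcal R_Z=\mathcal O(1/N)$, because it conserves $S$ and $Q$ and commutes with $H^0$, whose powers control those of $m$.

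We apply the local Schrieffer–Wolff method [20]. The off-diagonal part of a term $A_Z$ is removed by the generator $-\mathcal R_ZA_Zp_Z$ minus its adjoint. The interdimer hopping $\mathcal V$ has terms $\mathcal O(N^{1/2})$, so each round gains a factor $N^{-1/2}$. After four rounds, the off-diagonal remainders are $\mathcal O(N^{-3/2})$.

The terms $(1-p_Z)A_Z(1-p_Z)$ are at most $\mathcal O(N^{1/2})$. They annihilate $|0\rangle$, and by (C1) they are absorbed by half of $\sum H_x^0$. The same applies below to any local term acting where a nearby dimer is not low.

In the low block, a term with $j$ hoppings and $j'$ factors of $\varepsilon$ has order $N^{1-j/2-j'}$. Charge neutrality requires its hoppings to form closed loops.

Let $p$ be the global low projector and $\mathcal R$ the global reduced resolvent. To first order the unitary maps $p$ to $p-\mathcal R\mathcal Vp$. Its second-order part drops out of the third-order energy, because $H^0\mathcal R\mathcal Vp=\mathcal Vp$. The second- and third-order terms are therefore $-p\mathcal V\mathcal R\mathcal Vp$ and $p\mathcal V\mathcal R\mathcal V\mathcal R\mathcal Vp$. Inserting pendulum eigenstates gives
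$$H_{\rm low}=\omega\sum_xn_x-\frac\gamma N\sum_{x\to y}\{\mathcal B_{xy},\mathcal B_{xy}^\dagger\}
-\frac w{N^2}\sum_{\triangle}\sum_{6\text{ orders}}(\mathcal B_{xy}\mathcal B_{yv}\mathcal B_{vx}+\text{h.c.})+H_*, \tag{C3}$$
up to local terms $\mathcal O(N^{-3/2})$.

The part $H_*$ consists of $\mathcal O(1/N)$ terms of three kinds:

* functions of a single $n_x$;
* quadratic terms in the $z$'s of one bond $xy$, multiplied by functions of $n_x,n_y$;
* quartic terms in $\xi,\xi^\dagger$ on one bond, on two doubled bonds sharing a dimer, or on a 4-cycle.

Their coefficients depend only on the directed cluster of bonds involved.

### 4. The quadratic terms

Let $\tilde a_{x\alpha}=a_{x\alpha}-M^{-1/2}\sum_{y\sim x}h_{y\alpha}^\dagger z_{xy}$. Expanding the square gives
$$\sum_\alpha\tilde a_{x\alpha}^\dagger\tilde a_{x\alpha}=\sum_\alpha a_{x\alpha}^\dagger a_{x\alpha}-\sum_{y\sim x}z_{xy}^\dagger z_{xy}+\mathcal O(1/N).$$
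The same holds for holes. So there is $n_x'\ge0$, with $n_x'|0\rangle=0$, such that
$$n_x'=n_x-\tfrac12\sum_{y\sim x}(z_{xy}^\dagger z_{xy}+z_{yx}^\dagger z_{yx})+\mathcal O(1/N).$$

Up to a constant per bond, the leading part of (C3) is $\sum_x\mathfrak q_x$, where
$$\mathfrak q_x=\omega n_x-\sum_{e\text{ at }x}\Big[\frac\gamma4\{\xi_e,\xi_e^\dagger\}+\frac\omega2(r-1)\Big].$$
On the low states of each bond, apply the gate $\exp[\theta(z_{xy}z_{yx}-z_{xy}^\dagger z_{yx}^\dagger)]$. Arrange the gates in boundedly many layers. Each generator shifts $n_x$ and $n_y$ by one and grows at most linearly in them. By Gronwall's inequality, each gate is $\mathcal O(1)$.

By (C2) and Duhamel's formula, the gates fix $n_x'$ and send $z_{xy}$ to $z_{xy}\cosh\theta-z_{yx}^\dagger\sinh\theta$, up to $\mathcal O(1/N)$. Hence $\mathfrak q_x$ becomes $\mathfrak q_x'+\mathcal O(1/N)$, where
$$\mathfrak q_x'=\omega r\,n_x+\omega(1-r)n_x'\ \ge\ \omega r\,n_x. \tag{C4}$$
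Moreover $[\sum\mathfrak q',z_{xy}^\dagger]=\omega_{xy}z_{xy}^\dagger+\mathcal O(1/N)$. Here $\omega_{xy}=\omega r$ for neighbors and $\omega_{xy}=\omega$ otherwise.

### 5. Bosons

To evaluate local operators on $|0\rangle$, we use a multimode Holstein–Primakoff representation; compare Ref. [21]. On a bounded cluster, map each boson monomial in $\beta_{xy}^\dagger$, $x\ne y$, to the same monomial in $z_{xy}^\dagger$ applied to $|0\rangle$. The range is invariant under $z$, $z^\dagger$ and $Y$.

By Wick's theorem, the Gram operator before compression is $\sum_\pi(-1/M)^{|\pi|}\pi$. Here $\pi$ permutes the hole labels, and $|\pi|$ is its minimal number of transpositions. Compression by $\Pi$ changes it only by $\mathcal O(N^{-2})$. So $\mathcal G=1-M^{-1}\sum(\text{transpositions})+\mathcal O(N^{-2})$.

Orthonormalize the states with at most $N^{1/4}$ bosons. Then $z^\dagger$ is represented by $\mathcal G^{1/2}\beta^\dagger\mathcal G^{-1/2}$, and
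$$z_{xy}^\dagger=\beta_{xy}^\dagger-\frac1{2M}\sum_{v,v'}\beta_{xv'}^\dagger\beta_{vy}^\dagger\beta_{vv'}+\mathcal O(N^{-2}), \tag{C5}$$
$$Y_{xy}=\sum_{v\ne x,y}(\beta_{xv}^\dagger\beta_{yv}+\beta_{vy}^\dagger\beta_{vx})+\mathcal O(1/N). \tag{C6}$$
Diagonal modes are omitted. The identity $n_x=\frac12\sum_v(\beta_{xv}^\dagger\beta_{xv}+\beta_{vx}^\dagger\beta_{vx})$ is exact.

### 6. The cubic terms and the proof of (8)

The terms of order $N^{-1/2}$ in (C3) are
$$M^{-1/2}\Big[\gamma\sum_{x\to y}\xi_{xy}Y_{xy}-3w\sum_\triangle\xi_{xy}^\dagger\xi_{yv}^\dagger\xi_{vx}^\dagger+\text{h.c.}\Big]. \tag{C7}$$
For an oriented triple $o=(x,y,v)$, put $Z_o^\dagger=z_{xy}^\dagger z_{yv}^\dagger z_{vx}^\dagger$ and $E_o=\omega_{xy}+\omega_{yv}+\omega_{vx}$.

After the gates, each local term of (C7) maps $|0\rangle$ to a combination of boundedly many $Z_o^\dagger|0\rangle$, up to $O(N^{-3/2})$. This follows from (C5), (C6) and neutrality. Let $M^{-1/2}A_o$ be the total amplitude of $Z_o^\dagger|0\rangle$. Conjugate by
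$$\exp\Big[-M^{-1/2}\sum_o\frac{A_o}{E_o}(Z_o^\dagger-Z_o)\Big].$$
This cancels the amplitudes term by term. It lowers the vacuum energy by $\sum_oA_o^2/(ME_o)$, up to $O(N^{-3/2})$ per dimer.

Let $\mathcal U_{\mathcal D}$ be the product of the unitaries in steps 3, 4 and 6. It and its inverse preserve moment bounds, which gives the moment and tail statements of Proposition 2.

Apart from constants and the terms absorbed in step 3, the transformed Hamiltonian is $\sum(H_x^0+\mathfrak q_x')$ plus local terms $A$ with
$$A=\mathcal O(N^{-1/2}),\qquad\|A|0\rangle\|=O(1/N).$$
Let $y$ be the probability that the support of $A$ is excited. By (C1),
$$|\langle A\rangle-\langle0|A|0\rangle|\lesssim CN^{-1}\sqrt y+CN^{-1/3}y\le CN^{-1/3}y+CN^{-5/3}.$$
By (C4), the terms proportional to $y$ are absorbed by half of the gap. This proves (8).

## Appendix D: The energy of a flippable hexagon

It remains to prove (7). On any bounded light cone, the state produced by the gates is within $\mathcal O(1/N)$ of the boson state $\Omega$. This state is a product of two-mode squeezed states, one for each bond.

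The leading part of $\mathfrak q_x$ annihilates $\Omega$, so the correction to the state does not affect the energy at order $1/N$. Cubic terms have zero mean in $\Omega$. The energy at order $1/N$ is therefore the mean of the $1/N$ terms in $\Omega$, minus $\sum A_o^2/(ME_o)$.

In a covering, each dimer has two incoming and two outgoing bonds. The numbers of bonds and of two-bond paths of each orientation are thus fixed. Each triangle replaces three open directed paths by closed ones.

**Terms that do not depend on the covering.** In $H_*$, the 4-cycles have zero mean because they are odd in each bond. The other terms involve only clusters whose numbers are fixed. The correction in (C5) contracts with $\xi_{xy}$ only if $v=x$ or $v'=y$, so it too depends only on degrees. All these contributions go into $e_N$.

Three contributions remain. For a bond $x\to y$ and a third dimer $v$, the pair-creation part of (C6) after squeezing is $-g_v\beta_{xv}^\dagger\beta_{vy}^\dagger$. Here $g_v=\sinh\theta$ if $v$ neighbors exactly one of $x,y$. It equals $\sinh2\theta$ if $v$ neighbors both, and zero otherwise. Squeezing multiplies $\xi$ by $r^{-1/2}$.

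**(i) Second order in the cubic terms.** The bond $x\to y$ contributes $-\gamma r^{-1/2}g_v$ to $A_{(x,y,v)}$, and the opposite amount to the reversed triple. An open directed path and a triangle each carry two triples, with the following data.

| Cluster | $\lvert A_o\rvert$ | $E_o$ |
|---|---|---|
| Open directed path | $2\gamma r^{-1/2}\sinh\theta$ | $\omega(1+2r)$ |
| Triangle | $3r^{-1/2}(\gamma\sinh2\theta+w/r)$ | $3\omega r$ |

Replacing three paths by a triangle changes the energy by
$$-\frac1N\Big[\frac{3(\gamma\sinh2\theta+w/r)^2}{r^2\omega}-\frac{12\gamma^2\sinh^2\theta}{r(1+2r)\omega}\Big].$$

**(ii) The term $-(\gamma/2M)\{Y,Y^\dagger\}$.** Its mean on one bond is $-(\gamma/M)\sum_vg_v^2$. The change per triangle is
$$-\frac\gamma M\big(3\sinh^22\theta-6\sinh^2\theta\big)=-\frac{3\gamma}N\sinh^2\theta\cosh2\theta .$$

**(iii) The ring term with one factor $Y$.** Each ordered product of $Y_{xy},\xi_{yv}^\dagger,\xi_{vx}^\dagger$ has coefficient $w/4N$ in (C3). The four orders with $Y$ at an end have mean $-r^{-1}\sinh2\theta$. The two orders with $Y$ in the middle have mean $-r^{-1}\cosh2\theta$. The six means add up to $1-3/r^2$. There are three choices of the bond carrying $Y$, and the adjoint doubles the result. The total is
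$$-\frac{3w}{2N}\Big(\frac3{r^2}-1\Big).$$

The sum of (i)–(iii) is $-K/N$, with $K$ given by (3). Missing dimers alter at most $C\,\partial\mathcal D$ local terms, each by $O(1)$. This proves (7) and completes the proof of Proposition 2. ∎
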